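# Maxwell's Count and the Rigidity Percolation Threshold of High-Dimensional Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma\subset\mathbb R^d$ be a lattice with $z$ bonds at each site. Keep each bond independently with probability $p$, and place the sites generically in $\mathbb R^d$. Constraint counting predicts that an infinite rigid cluster appears when the mean degree $pz$ reaches $2d$. We prove this prediction in high dimensions. For the root lattices $A_d$ and $D_d$, which extend the triangular and face-centered cubic lattices, and for cubic lattices with bonds of fixed range at least two, the threshold satisfies
$$zp_{\rm r}=2d+O(\sqrt d\,\log d).$$
Below this window, the probability that two sites are mutually rigid decays exponentially with their distance. Above it, one rigid cluster has density $1-o(1)$. The lower bound holds for every lattice, with $\log z$ in place of $\log d$.

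*Keywords:* rigidity percolation; Maxwell counting; generic frameworks; high dimensions. *MSC:* 60K35, 52C25, 82B43.

## Introduction

We study the onset of rigidity in a randomly diluted lattice of bars and joints. A joint in $\mathbb R^d$ has $d$ degrees of freedom, and a bar removes at most one. When each of the $z$ bonds at a site is present with probability $p$, there are $pz/2$ bars per joint. Maxwell's count [Max64] therefore suggests the threshold
$$p_{\rm M}=\frac{2d}{z}.$$

This estimate has been the reference point of the subject since the work of Thorpe [Tho83] and Feng and Sen [FS84]. It is also the threshold given by effective-medium theory [FTG85]. Simulations find it very accurate, though not exact. On the generic triangular lattice the threshold is close to $0.6602$, against $2/3$ [JT96], and on the face-centered cubic lattice it is close to $1/2$ [CT07]. The count neglects redundant bars, and it says nothing about how the remaining degrees of freedom are distributed in space.

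For connectivity, Kesten [Kes90] showed that the mean-field value of the threshold becomes exact as $d\to\infty$. Here we prove the corresponding statement for rigidity. To our knowledge, the rigidity threshold had not been determined asymptotically for any family of lattices.

The proof has two ingredients. The first is a rank bound. Order the sites by a linear functional. Each site then has exactly $z/2$ earlier neighbors, and on average $pz/2$ bars join it to them. For $p<p_{\rm M}$, few sites have more than $d$ such bars, so there are few independent self-stresses. For $p>p_{\rm M}$, few sites have fewer than $d$, so there are few independent motions.

Rank bounds alone do not locate the threshold. A sparse family of self-stresses could hold an infinite cluster together, and a sparse family of motions could break every cluster apart. The second ingredient excludes both possibilities. A space of small dimension contains few distinct supports, and each large support is destroyed, with overwhelming probability, by a small change of $p$. For motions, this requires a deterministic description of the set of bonds that a motion stretches.

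Section 1 states the results and discusses related work. Section 2 proves the deterministic statements, and Section 3 the probabilistic ones. The appendices contain an index of notation and three auxiliary facts.

## Notation

Let $d\ge2$, let $\Gamma$ be a lattice of rank $d$ in $\mathbb R^d$, and let $B=-B\subset\Gamma\setminus\{0\}$ be a finite generating set. Put $z:=|B|\ge2d$. The graph $G=(\Gamma,E)$ has edges $\{x,x+b\}$ with $b\in B$.

We write $\operatorname{dist}$ for the graph distance and $N_r(S)$ for the set of sites within distance $r$ of $S$. Thus $|N_r(x)|\le z^{2r}$. A subgraph $H$ is identified with its edge set, $V(H)$ is its vertex set, and $H[W]$ consists of its edges with both ends in $W$. A set of sites is *$\ell$-chained* if any two of its points are joined, within the set, by steps of distance at most $\ell$. Densities are taken along the boxes $\Lambda_n$ of sites whose coordinates in a fixed basis of $\Gamma$ lie in $[-n,n]$.

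For $0\le c\le z$, let $\omega_c\subset E$ contain each edge independently with probability $c/z$. The parameter $c$ is the mean degree.

Fix a *generic placement* $q:\Gamma\to\mathbb R^d$, that is, one whose coordinates are algebraically independent over $\mathbb Q$. The *strain* of a displacement $u:\Gamma\to\mathbb R^d$ on a pair of sites is
$$r_{xy}(u):=\langle q(x)-q(y),\,u(x)-u(y)\rangle .$$
We set $F(u):=\{e\in E:r_e(u)\ne0\}$, and call $u$ a *flex* of $H$ if $F(u)\cap H=\emptyset$. A *trivial motion* is a displacement $x\mapsto Mq(x)+w$ with $M$ skew-symmetric and $w\in\mathbb R^d$. It strains no pair. A finite graph with at least $d+1$ vertices is *rigid* if each of its flexes agrees on its vertex set with a trivial motion.

Let $\omega\subset E$.

- Two sites $x,y$ are *linked* in $\omega$ if $r_{xy}$ is a finite linear combination of the functionals $r_e$, $e\in\omega$. Equivalently, no flex of $\omega$ strains the pair.
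- A *rigid cluster* is a maximal set of pairwise linked sites, as in [CT07].
- A site is *pinned* in $\omega$ if every finitely supported flex of $\omega$ vanishes at it.

Being rigid, linked or pinned is expressed through ranks of finite matrices whose entries are integer polynomials in the coordinates of $q$. These notions therefore do not depend on the generic placement, and they are translation invariant. Define
$$c_{\rm r}:=\inf\{c:\ \omega_c\text{ has an infinite rigid cluster with positive probability}\},$$
$$p_{\rm r}:=c_{\rm r}/z,\qquad \vartheta(c):=\mathbb P(0\text{ is pinned in }\omega_c).$$

## 1. Main results and examples

### 1.1 Deterministic results

The upper bound on $c_{\rm r}$ uses four properties of the undiluted lattice.

**Definition 1.1 (Admissible lattices).** Let $\kappa\ge4$ be an integer. The graph $G$ is *$\kappa$-admissible* if the following hold.

- **(A1)** $d\ge4\kappa$ and $d^2\le z\le d^\kappa$.
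- **(A2)** $G$ has a rigid subgraph $Q$, with $0\in V(Q)\subset N_\kappa(0)$, such that $Q$ and $Q+b$ have at least $d$ common vertices for every $b\in B$.
- **(A3)** For some $1\le r\le\kappa$, the sum $X_r$ of $r$ independent uniform elements of $B$ satisfies $\max_y\mathbb P(X_r=y)\le 1/(z^2|Q|)$.
- **(A4)** An antisymmetric function on oriented edges is a gradient whenever it sums to zero along all closed walks of length at most $\kappa$.

**Proposition 1.2 (Standard lattices).** *Each of the following families is $\kappa$-admissible for all large $d$, with $\kappa$ independent of $d$:*

1. *$A_d=\{x\in\mathbb Z^{d+1}:\sum_ix_i=0\}$, with bonds $e_i-e_j$, $i\ne j$;*
2. *$D_d=\{x\in\mathbb Z^d:\sum_ix_i\text{ is even}\}$, with bonds $\pm e_i\pm e_j$, $i\ne j$;*
3. *$\mathbb Z^d$, with all bonds satisfying $0<|b|_1\le k$, for a fixed $k\ge2$.*

The next theorem places the strained bonds of a motion in one of a small number of prescribed regions.

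**Theorem 1.3 (Containers for motions).** *Let $G$ be $\kappa$-admissible, and put $a:=80\kappa$. For $s\ge1$ there are families $\mathcal W_s$ of finite subsets of $\Gamma$, satisfying*
$$|\mathcal W_s|\le z^{as},\qquad |W|,\ |E[W]|\le sz^a\quad(W\in\mathcal W_s),$$
*with the following property. For every finitely supported $u$ with $u(0)\ne0$, there are a finitely supported $v$, an integer $s\ge1$ and $W\in\mathcal W_s$ such that*
$$F(v)\subset F(u)\cap E[W],\qquad |F(v)|\ge\frac{sz}{4\kappa}.$$

### 1.2 Probabilistic results

The first estimate requires no admissibility assumption.

**Theorem 1.4 (Below Maxwell's count).** *Suppose that $32\sqrt d\log z\le\Delta\le2d$ and $c\le2d-\Delta$. If $\operatorname{dist}(x,y)\ge2$, then*
$$\mathbb P(x,y\text{ are linked in }\omega_c)\le\exp\left(-\frac{\Delta^2\operatorname{dist}(x,y)}{256\,d\log z}\right).$$
*Almost surely, every site is linked to finitely many others.*

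**Theorem 1.5 (Above Maxwell's count).** *For each $\kappa$ there are $C,\alpha>0$ with the following property. Suppose that $G$ is $\kappa$-admissible, $C\sqrt d\log d\le\Delta\le d$, and $c\ge2d+\Delta$. Then almost surely $\omega_c$ has a rigid cluster of lower density at least*
$$1-\exp\left(-\frac{\alpha\Delta^2}{d\log d}\right).$$

We first prove the second theorem for pinned sites, and then transfer it with the following result. As usual, the $\omega_c$ are coupled increasingly in $c$.

**Theorem 1.6 (Pinned and linked sites).** *Assume (A2).*

1. *If $c<c'$, then almost surely any two sites pinned in $\omega_c$ are linked in $\omega_{c'}$.*
2. *Every site of an infinite rigid cluster is pinned.*

*Consequently $c_{\rm r}=\inf\{c:\vartheta(c)>0\}$. For all but countably many $c>c_{\rm r}$, the pinned sites almost surely form the unique infinite rigid cluster.*

**Corollary 1.7 (Asymptotic threshold).** *For $\kappa$-admissible lattices, as $d\to\infty$,*
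$$p_{\rm r}=\frac{2d}{z}\left(1+O_\kappa\!\left(\frac{\log d}{\sqrt d}\right)\right).$$

### 1.3 Rates, comparisons, and examples

#### 1.3.1 Comparison with earlier results

Holroyd [Hol98] began the rigorous study of lattice rigidity percolation. For the triangular lattice, he proved that the rigidity threshold strictly exceeds the connectivity threshold, and he obtained uniqueness outside a countable set of parameters. He compared boundary conditions in [Hol01]. Häggström [Häg03] extended uniqueness to nonplanar lattices. Theorem 1.6 is a result of this kind for linked sites, and its proof compares surface and volume in the manner of [BK89]. These works do not identify the threshold.

Sharper information is available for mean-field graphs. Kasiviswanathan, Moore and Theran [KMT11] located the planar rigidity transition of the Erdős–Rényi graph. Lew, Nevo, Peled and Raz [LNPR23] found the threshold for rigidity of the whole random graph in fixed dimension, by studying its linked pairs. Peled and Peleg [PP24] showed that the edge count governs rigidity of the whole graph in a range of growing dimensions. Moukarzel's calculation on tree-like graphs [Mou03] predicts that Maxwell's count becomes exact when sites have many degrees of freedom. Corollary 1.7 proves this behavior on lattices, in infinite volume at each $d$.

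Several ideas in the proof come from elsewhere. The rank bound is the classical vertex addition of Henneberg [TW85]. Using a spatial order to reach a counting threshold parallels spatial coupling of codes [KRU11], and passing from a small nullity to the absence of large supports parallels the step from bit to block decoding [PSZ25]. Sprinkling is used as in [AKS82]. Lemma 2.3 adapts the majority argument of [BLR93], and Lemma 2.4 uses short generating cycles as in [Tim13].

Our results have three limitations. First, they concern generic placements, not the undistorted crystal. Second, for $d\ge3$ a rigid cluster need not stay rigid when the rest of the network is removed [CT07]. Theorem 1.4 also excludes infinite clusters under the more restrictive definition by rigid subgraphs, but Theorem 1.5 concerns linked sites. Third, the density rises from zero to $1-o(1)$ inside the window, but we prove neither a discontinuity at $c_{\rm r}$ nor optimality of the window.

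#### 1.3.2 Selected illustrations

**Example 1.8 (Root lattices).** The lattice $A_2$ is triangular, and $A_3\cong D_3$ is face-centered cubic. The degrees are $d(d+1)$ for $A_d$ and $2d(d-1)$ for $D_d$. Hence
$$p_{\rm r}(A_d)=\frac{2+O(d^{-1/2}\log d)}{d+1},\qquad p_{\rm r}(D_d)=\frac{1+O(d^{-1/2}\log d)}{d-1}.$$

**Example 1.9 (Sites outside the cluster).** At mean degree $3d$, Theorem 1.5 leaves out a fraction at most $e^{-\alpha d/\log d}$ of the sites. A site is isolated with probability $(1-3d/z)^z\ge e^{-6d}$. The exponent is therefore correct up to a factor $O(\log d)$.

## 2. Deterministic structure of stresses and motions

### 2.1 General position and rank bounds

**Lemma 2.1 (General position).**

1. *If $x,y_1,\dots,y_j$ are distinct and $j\le d$, the vectors $q(x)-q(y_i)$ are linearly independent.*
2. *Two trivial motions that agree at $d$ sites are equal. Hence two rigid graphs with $d$ common vertices have a rigid union.*
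3. *If $m$ is trivial and $u(x)\ne m(x)$, then at most $d-1$ sites $y$ satisfy both $u(y)=m(y)$ and $r_{xy}(u)=0$.*

*Proof.* Part 1 follows from genericity. For part 2, the skew-symmetric part of the difference vanishes on a subspace of dimension $d-1$. Its rank is even and at most one, so it is zero, and then so is the translation part. In part 3, each such $y$ satisfies $\langle q(x)-q(y),u(x)-m(x)\rangle=0$, and part 1 applies. ∎

Fix a linear functional $\varphi$ that is injective on $\Gamma$. The *back edges* of $x$ are the edges $\{x,y\}\in E$ with $\varphi(y)<\varphi(x)$. Every site has $z/2$ back edges, and every edge is a back edge of exactly one site. Let $\beta_H(x)$ count the back edges of $x$ that belong to $H$.

**Lemma 2.2 (Triangular rank bounds).** *Let $H\subset E$.*

1. *If $H$ is finite, the space of $\lambda\in\mathbb R^H$ with $\sum_e\lambda_er_e=0$ has dimension at most $\sum_x(\beta_H(x)-d)_+$.*
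2. *The space of finitely supported flexes of $H$ has dimension at most $\sum_x(d-\beta_H(x))_+$.*

*Proof.* For part 1, keep $\min\{\beta_H(x),d\}$ back edges of $H$ at each $x$. Suppose the retained functionals satisfy a nontrivial relation, and let $x$ be the last site, in the order of $\varphi$, touched by its support. The support has at most $d$ edges at $x$. The coefficient of $u(x)$ in the relation then contradicts Lemma 2.1(1). So the retained functionals are independent, which proves the bound.

For part 2, let $L_x$ be the orthogonal complement of the vectors $q(x)-q(y)$, where $\{x,y\}$ ranges over the back edges of $x$ in $H$. Then $\dim L_x=(d-\beta_H(x))_+$. If $u\ne0$ is a finitely supported flex and $x$ is the first site of its support, then $u(x)\in L_x\setminus\{0\}$. Thus $u\mapsto(\operatorname{proj}_{L_x}u(x))_x$ is injective. ∎

### 2.2 Local abundance of strain

Until the end of Section 2.4, $G$ is $\kappa$-admissible and $\rho:=3\kappa$.

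Given $u$, call a site $y$ *clean* if $Q+y$ contains no edge of $F(u)$, and *dirty* otherwise. At a clean site, $u$ agrees on $V(Q+y)$ with a unique trivial motion $m_y$. In particular $u(y)=m_y(y)$. By (A2) and Lemma 2.1(2),
$$m_y=m_{y'}\qquad\text{whenever $y,y'$ are clean and adjacent.}\tag{2.1}$$
It follows that every edge of $F(u)$ has a dirty endpoint.

**Lemma 2.3 (Strain is never isolated).** *If $x\in V(F(u))$, then at least $K:=z/(4\kappa)$ edges of $F(u)$ lie in $N_\rho(x)$.*

*Proof.* Let $\{x,x'\}\in F(u)$, and suppose that fewer than $K$ edges of $F(u)$ lie in $N_\rho(x)$. Take $r$ from (A3). Each edge belongs to at most $|Q|$ translates of $Q$. Therefore $N_{2r}(x)$ contains at most $z|Q|$ dirty sites.

Let $(X_j)$ and $(X'_j)$ be independent simple random walks on $G$ started at $0$. Consider the $2r+3$ points
$$x'+X_r,\qquad x+X_r+X'_j,\qquad x+X'_r+X_j\qquad(0\le j\le r).$$
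They lie in $N_{2r}(x)$ and form a connected set. By (A3), each is dirty with probability at most $1/z$. By (A1), all are clean with probability at least $3/4$.

Fix a realization of $X'$ for which the conditional probability of this event is at least $3/4$, and put $m:=m_{x+X'_r}$. With $Y:=\{y:u(y)\ne m(y)\}$, identity (2.1) gives
$$\mathbb P(x+X_r\in Y)\le\tfrac14,\qquad\mathbb P(x'+X_r\in Y)\le\tfrac14.\tag{2.2}$$

Now let $y\in Y\cap N_r(x)$. Fewer than $K$ edges at $y$ are strained. By Lemma 2.1(3), at most $d-1$ unstrained edges at $y$ lead out of $Y$. A step from $y$ thus leaves $Y$ with probability at most $(d+K)/z\le1/(2\kappa)$.

If $x$ or $x'$ belonged to $Y$, the walk from that site would stay in $Y$ for $r$ steps with probability at least $1/2$. This contradicts (2.2). Hence $u=m$ at both $x$ and $x'$, and $\{x,x'\}$ is unstrained, a contradiction. ∎

### 2.3 Localization of a motion

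**Lemma 2.4 (Reduction to one strained region).** *If $u$ is finitely supported and $u(0)\ne0$, there is a finitely supported $v$ such that $v(0)\ne0$, $F(v)\subset F(u)$, and $V(F(v))$ is $\rho$-chained.*

*Proof.* The dirty sites form a finite set. Split it into maximal $\kappa$-chained classes, and set $m_y:=0$ at dirty sites. Then $y\mapsto m_y$ is a finitely supported function with values in the space of trivial motions.

For a class $C$, define on oriented edges
$$\eta_C(y,y'):=\begin{cases}m_{y'}-m_y&\text{if }\{y,y'\}\text{ meets }C,\\0&\text{otherwise.}\end{cases}$$
By (2.1), the gradient of $m$ is $\sum_C\eta_C$. A closed walk of length at most $\kappa$ meets at most one class. Along such a walk, $\eta_C$ either vanishes or equals the gradient of $m$, so its sum is zero.

By (A4), $\eta_C$ is the gradient of a function $m^C$. Since $\eta_C$ is finitely supported and $G$ has one end, we may take $m^C$ finitely supported. Then $m=\sum_Cm^C$. Define
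$$u^C(y):=m^C_y(y)+\mathbf 1_C(y)\,u(y).$$
These displacements are finitely supported and sum to $u$.

On an edge that does not meet $C$, the function $m^C$ takes the same value at both ends, so $u^C$ has zero strain there. On an edge that meets $C$, each endpoint is clean or lies in $C$, and $m^C-m$ takes the same value $m^*$ at both ends. Thus $u^C=u+m^*$ at both ends. It follows that
$$F(u^C)=\{e\in F(u):e\text{ meets }C\}.$$

For $y\in C$, the graph $Q+y$ contains an edge of $F(u)$. That edge has a dirty endpoint within distance $\kappa$ of $y$, so it meets $C$. Hence every point of $C$ is within distance $\kappa$ of $V(F(u^C))$. Since $C$ is $\kappa$-chained and every edge of $F(u^C)$ meets $C$, the set $V(F(u^C))$ is $3\kappa$-chained.

Finally, choose $C$ with $u^C(0)\ne0$, and take $v:=u^C$. ∎

### 2.4 Construction of the containers

*Proof of Theorem 1.3.* Fix $b\in B$ of maximal Euclidean length, so that $\operatorname{dist}(0,jb)=|j|$. Let $\mathcal S_s$ be the family of $5\rho$-chained sets of $s$ sites that meet $N_\kappa(jb)$ for some $0\le j\le6\rho s$. Set
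$$\mathcal W_s:=\{N_{2\rho}(S):S\in\mathcal S_s\}.$$
Lemma B.2, applied to the graph joining sites at distance at most $5\rho$, gives
$$|\mathcal W_s|\le(6\rho s+1)\,z^{2\kappa}\,z^{20\rho s}\le z^{80\kappa s}.$$
Each member has at most $sz^{4\rho}$ sites and $sz^{4\rho+1}$ edges.

Given $u$, take $v$ from Lemma 2.4 and put $F:=F(v)$. Clean and dirty now refer to $v$. If all the sites $jb$, $j\ge0$, were clean, then (2.1) and the finite support of $v$ would give $v(0)=0$. So some $jb$ with $j\ge0$ is dirty. Likewise some $-j'b$ with $j'\ge0$ is dirty. Both sites are within distance $\kappa$ of $V(F)$.

Choose a maximal set $S\subset V(F)$ whose pairwise distances exceed $2\rho$, starting from a point of $N_\kappa(jb)$. Put $s:=|S|$. By maximality, $V(F)\subset N_{2\rho}(S)$. Since $V(F)$ is $\rho$-chained, $S$ is $5\rho$-chained.

The diameter of $V(F)$ is therefore at most $5\rho s$, and
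$$j\le j+j'\le5\rho s+2\kappa\le6\rho s.$$
Thus $S\in\mathcal S_s$, and $F\subset E[W]$ for $W:=N_{2\rho}(S)$. The balls $N_\rho(x)$, $x\in S$, are disjoint, so Lemma 2.3 gives $|F|\ge sz/(4\kappa)$. ∎

### 2.5 Verification of admissibility

*Proof of Proposition 1.2.* Condition (A1) is immediate.

*Condition (A2) for $A_d$.* For $w\in\mathbb Z^{d+1}$ with coordinate sum $-1$, let $T(w):=\{w+e_i\}_i$. For $w'$ with coordinate sum $-2$, let $J(w'):=\{w'+e_i+e_j\}_{i<j}$.

These are the vertex sets of a simplex and of a hypersimplex, both of dimension $d$. Their edges are bonds and their two-dimensional faces are triangles. By Theorem B.3, their graphs are rigid.

The sets $T(w)$ and $J(w-e_i)$ share the $d$ sites $w+e_l$, $l\ne i$. Take $w:=-e_1$, and let $Q$ be the union of the graphs of $T(w)$ and of all the $J(w-e_i)$. It is rigid by Lemma 2.1(2), contains $0$, and lies in $N_2(0)$. Both $Q$ and $Q+e_l-e_i$ contain $J(w-e_i)$.

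*Condition (A2) for $D_d$.* For $w$ with odd coordinate sum, let $O(w):=\{w\pm e_i\}_i$. For $\sigma\in\{\pm1\}^d$, let
$$P(\sigma):=\{0\}\cup\{\sigma_ie_i+\sigma_je_j\}_{i<j}.$$
These are the vertex sets of a cross-polytope and of a pyramid over a hypersimplex. Again the edges are bonds and the two-dimensional faces are triangles, so the graphs are rigid.

The sets $P(\sigma)$ and $O(\sigma_ie_i)$ share $d$ sites. Hence the union $Q_D$ of the graphs of all $P(\sigma)$ and all $O(\pm e_i)$ is rigid. It contains $0$ and lies in $N_2(0)$. For $b=\sigma_ie_i+\sigma_je_j$, both $Q_D$ and $Q_D+b$ contain $O(\sigma_ie_i)$.

*Condition (A2) for the third family.* The union of the translates $Q_D+x$, over $x\in D_d$ with $|x|_1\le2k$, is rigid. Add each site $y$ with odd coordinate sum and $|y|_1\le2k-1$, joined to its $2d$ neighbors $y\pm e_i$. The resulting graph $Q$ is rigid by Lemma 2.1(3), and its radius is bounded in terms of $k$. Both $Q$ and $Q+b$ contain the sites $b\pm e_i$.

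*Condition (A3).* Put $k=2$ for the root lattices. In all three cases the bonds have $\ell^1$-norm at most $k$, and $z\asymp_kd^k$.

Consider $r$ bonds with a prescribed sum $y$. The support of $y$ has at most $rk$ coordinates. A coordinate outside this support is used by no bond or by at least two, so at most $rk/2$ such coordinates are used. There are thus $O_{r,k}(d^{rk/2})$ possible sequences of bonds, and
$$\max_y\mathbb P(X_r=y)=O_{r,k}(d^{-rk/2}).$$
Since $Q$ has bounded radius, $z^2|Q|$ is at most a fixed power of $d$. A large fixed $r$ suffices.

*Condition (A4).* In $A_d$ and $D_d$, every positive root is obtained by adding simple roots one at a time, with all partial sums being roots. The simple roots form a basis of the lattice. The lattice is therefore presented by its roots, subject to inverses, commutators and the relations given by triangles. Thus closed walks of length at most four generate all cycles.

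In the third family, each bond closes a walk of length at most $k+1$ with unit steps, and squares generate the cycles made of unit steps. Taking $\kappa$ larger than all the constants above completes the proof. ∎

## 3. Probabilistic estimates

Both sides of the threshold are treated with two rounds of randomness. The first round bounds the dimension of a space of stresses or motions. The second removes or adds edges independently, and destroys every large support in that space.

### 3.1 Common probabilistic estimate

**Lemma 3.1 (Total defect).** *Let $0<\delta\le d$. Define either*
$$\xi(x):=(\beta_{\omega_{2d-2\delta}}(x)-d)_+\qquad\text{or}\qquad\xi(x):=(d-\beta_{\omega_{2d+2\delta}}(x))_+,$$
*assuming $2d+2\delta\le z$ in the second case. For every finite $W$ and every $j\ge0$,*
$$\mathbb P\Big(\sum_{x\in W}\xi(x)>j\Big)\le\exp\Big(-\frac{\delta j}{2d}+|W|e^{-\delta^2/(4d)}\Big).$$

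*Proof.* The back degrees of distinct sites are independent binomial variables. Let $\beta$ be one of them, and put $t:=\delta/(2d)$. In the first case its mean is $d-\delta$, and
$$\mathbb Ee^{t(\beta-d)}\le\exp\big((d-\delta)(t+t^2)-td\big)\le e^{-t\delta+dt^2}=e^{-\delta^2/(4d)}.$$
In the second case its mean is $d+\delta\le2d$, and
$$\mathbb Ee^{t(d-\beta)}\le\exp\big(td+(d+\delta)(-t+t^2/2)\big)\le e^{-\delta^2/(4d)}.$$
In both cases $\mathbb Ee^{t\xi(x)}\le1+e^{-\delta^2/(4d)}$. Markov's inequality concludes the proof. ∎

### 3.2 Self-stresses below the threshold

*Proof of Theorem 1.4.* Put
$$\delta:=\frac\Delta4,\qquad\gamma:=\frac{\delta^2}{d\log z},$$
so that $64\log z\le\gamma\le\delta$. By monotonicity we may take $c=2d-4\delta$. Obtain $\omega:=\omega_c$ from $\omega':=\omega_{2d-2\delta}$ by keeping each edge independently with probability
$$\frac{2d-4\delta}{2d-2\delta}\le1-\frac\delta d.$$

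Suppose that $x,y$ are linked in $\omega$. Choose a minimal $H\subset\omega$ such that $r_{xy}=\sum_{e\in H}\lambda_er_e$. All the $\lambda_e$ are nonzero. By Lemma 2.1(1), every vertex of the graph $H\cup\{xy\}$ has degree at least $d+1$.

The graph $H$ is connected. Indeed, a component containing neither $x$ nor $y$ contributes zero to the sum and could be removed. A component containing exactly one of them could be translated along $q(x)-q(y)$, giving a flex of $H$ that strains the pair.

Thus $W:=V(H)$ is a connected set containing $x$ and $y$. Its size $n$ satisfies
$$n>\operatorname{dist}(x,y),\qquad|H|\ge\frac{(d+1)n}2-1\ge\frac{dn}2.$$

Now fix a set $W$ of $n$ sites. Any such $H$ with vertex set $W$ is the support of a vector in
$$\mathcal V:=\Big\{\lambda\in\mathbb R^{\omega'[W]}:\ \sum_e\lambda_er_e\in\mathbb R\,r_{xy}\Big\}.$$
This space depends only on $\omega'$. By Lemma 2.2(1),
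$$\dim\mathcal V\le1+\sum_{w\in W}(\beta_{\omega'}(w)-d)_+.$$

Set $j:=\delta n/(4\log z)$. By Lemma 3.1, the sum exceeds $j$ with probability at most $e^{n-\gamma n/8}$. Otherwise, Lemma B.1 shows that the vectors of $\mathcal V$ have at most $z^{j+1}e^n=ze^{n+\delta n/4}$ distinct supports. A given support with at least $dn/2$ edges is contained in $\omega$ with conditional probability at most $e^{-\delta n/2}$.

The probability that $W$ carries such an $H$ is therefore at most
$$e^{n-\gamma n/8}+ze^{n-\delta n/4}\le2z^{2n}e^{-\gamma n/8}.$$
By Lemma B.2, there are at most $z^{2n}$ connected sets of size $n$ containing $x$. Since $e^{-\gamma/16}\le z^{-4}$, we obtain
$$\mathbb P(x,y\text{ linked})\le\sum_{n>\operatorname{dist}(x,y)}2z^{4n}e^{-\gamma n/8}\le e^{-\gamma\operatorname{dist}(x,y)/16}.$$
This is the stated bound. It is summable over $y$, because at most $z^\ell$ sites lie at distance $\ell$ from $x$. The Borel–Cantelli lemma gives the last assertion. ∎

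### 3.3 Motions above the threshold

**Proposition 3.2 (Most sites are pinned).** *Let $G$ be $\kappa$-admissible and $a=80\kappa$. Let $0<\delta\le d$, and suppose that*
$$\gamma:=\frac{\delta^2}{d\log z}\ge48\kappa a^2\log z.$$
*Then $\vartheta(2d+4\delta)\ge1-e^{-\gamma/(16\kappa a)}$.*

*Proof.* Let $\omega_1,\omega_2$ be independent percolations with mean degrees $2d+2\delta$ and $2\delta$. Their union has mean degree at most $2d+4\delta$. Since pinning is an increasing property, it suffices to treat this union.

Suppose that $0$ is not pinned in $\omega_1\cup\omega_2$. Theorem 1.3 gives $s\ge1$, $W\in\mathcal W_s$ and a finitely supported $v$ such that
$$F(v)\subset E[W]\setminus(\omega_1\cup\omega_2),\qquad|F(v)|\ge\frac{sz}{4\kappa}.\tag{3.1}$$

Fix $s$ and $W$. Any such $v$ is a finitely supported flex of
$$H:=\omega_1\cup(E\setminus E[W]),$$
a graph that does not depend on $\omega_2$. A site outside $W$ has all its $z/2\ge d$ back edges in $H$. By Lemma 2.2(2), the strains of the finitely supported flexes of $H$ form a subspace of $\mathbb R^{E[W]}$ of dimension at most
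$$\sum_{x\in W}(d-\beta_{\omega_1}(x))_+.$$

Set $j:=\delta s/(4\kappa a\log z)$. Since $\gamma\ge4a$, we have $|W|e^{-\delta^2/(4d)}\le s$. By Lemma 3.1, the sum exceeds $j$ with probability at most $e^{s-\gamma s/(8\kappa a)}$.

Otherwise, Lemma B.1 leaves at most $z^{aj}e^s=e^{s+\delta s/(4\kappa)}$ possibilities for $F(v)$. A given set of at least $sz/(4\kappa)$ edges avoids $\omega_2$ with probability at most
$$\Big(1-\frac{2\delta}z\Big)^{sz/(4\kappa)}\le e^{-\delta s/(2\kappa)}.$$
Since $\gamma\le\delta$, the probability that (3.1) holds for some $v$ is at most $2e^{s-\gamma s/(8\kappa a)}$.

Put $\varepsilon:=e^{-\gamma/(16\kappa a)}$, so that $\varepsilon\le z^{-3a}$. Summing over $W$ and $s$ gives
$$1-\vartheta(2d+4\delta)\le\sum_{s\ge1}2\,(e\,z^a\varepsilon^2)^s\le\sum_{s\ge1}2\,(z^{-a}\varepsilon)^s\le\varepsilon.\qquad∎$$

### 3.4 From pinned sites to rigid clusters

*Proof of Theorem 1.6.* For part 1, write $\omega_{c'}=\omega_c\cup\eta$, where $\eta$ is an independent percolation with some edge probability $\varepsilon>0$. Let $P$ be the set of sites pinned in $\omega_c$. Fix distinct sites $x,y$, and set
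$$\pi:=\mathbb P(x,y\in P\text{, and they are not linked in }\omega_{c'}).$$
We show that $\pi=0$.

By (A2), the union $H$ of the translates of $Q$ along a path from $x$ to $y$ is a finite rigid graph containing both sites. Choose vertex-disjoint translates $H+t_1,\dots,H+t_M$ inside $\Lambda_n$, with $M$ of order $n^d$. The boundary $\partial\Lambda_n:=N_1(\Lambda_n)\setminus\Lambda_n$ has $O(n^{d-1})$ sites. The constants in this paragraph may depend on $G$ and $H$.

Let $\mathcal V_i$ be the space of displacements on $N_1(\Lambda_n)$ that strain neither the edges of $\omega_c$ meeting $\Lambda_n$ nor the edges of $\eta$ in $H+t_1,\dots,H+t_i$. Let $\nu_i$ be the dimension of its restriction to $P\cap\Lambda_n$.

An element of $\mathcal V_0$ that vanishes on $\partial\Lambda_n$ extends by zero to a finitely supported flex of $\omega_c$. It therefore vanishes on $P\cap\Lambda_n$. Consequently
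$$d\,|\partial\Lambda_n|\ge\nu_0\ge\nu_1\ge\dots\ge\nu_M\ge0.$$

Let $\mathcal A_i$ be the event that $x+t_i$ and $y+t_i$ belong to $P$ and that some element of $\mathcal V_{i-1}$ strains this pair. Every flex of $\omega_{c'}$ restricts to an element of $\mathcal V_{i-1}$. By translation invariance, $\mathbb P(\mathcal A_i)\ge\pi$.

The event $H+t_i\subset\eta$ is independent of $\mathcal A_i$ and has probability $\varepsilon^{|H|}$. When both occur, no element of $\mathcal V_i$ strains the pair, so $\nu_i\le\nu_{i-1}-1$. Taking expectations gives
$$M\varepsilon^{|H|}\pi\le d\,|\partial\Lambda_n|.$$
Letting $n\to\infty$ yields $\pi=0$. There are countably many pairs, so part 1 follows.

For part 2, let $x$ belong to an infinite rigid cluster, and let $u$ be a finitely supported flex. Infinitely many sites $y$ of the cluster satisfy $u(y)=0$ and $r_{xy}(u)=0$. Lemma 2.1(3), with $m=0$, gives $u(x)=0$.

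By the ergodic theorem, the pinned sites of $\omega_c$ almost surely have density $\vartheta(c)$. Parts 1 and 2 now give the formula for $c_{\rm r}$.

The function $\vartheta$ is nondecreasing, so it has at most countably many discontinuities. At a continuity point $c>c_{\rm r}$, almost surely every site pinned in $\omega_c$ is already pinned at some smaller rational parameter. By part 1, the pinned sites are pairwise linked in $\omega_c$. By part 2, they contain every infinite rigid cluster. They therefore form the only one. ∎

*Proof of Theorem 1.5.* Put $\delta:=\Delta/5$. Since $\log z\le\kappa\log d$, Proposition 3.2 applies when $C$ is large in terms of $\kappa$. It gives
$$\vartheta(2d+4\delta)\ge1-\exp\left(-\frac{\Delta^2}{400\,\kappa^2a\,d\log d}\right).$$
The sites pinned in $\omega_{2d+4\delta}$ almost surely have density $\vartheta(2d+4\delta)$. Since $c>2d+4\delta$, Theorem 1.6(1) shows that they are pairwise linked in $\omega_c$. They are thus contained in one rigid cluster. ∎

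*Proof of Corollary 1.7.* For large $d$, apply Theorem 1.4 with $\Delta=32\sqrt d\log z$ and Theorem 1.5 with $\Delta=C\sqrt d\log d$. Together they give
$$2d-32\kappa\sqrt d\log d\le c_{\rm r}\le2d+C\sqrt d\log d.\qquad∎$$

## Appendix A. Notation index

| Symbol | Meaning | Definition |
|---|---|---|
| $z$, $\omega_c$ | Lattice degree; percolation with mean degree $c$ | Notation |
| $r_{xy}$, $F(u)$ | Strain functional; strained lattice edges | Notation |
| $c_{\rm r}$, $\vartheta$ | Critical mean degree; pinning probability | Notation |
| $\kappa$, $Q$ | Admissibility constant; local rigid graph | Definition 1.1 |
| $a$, $\mathcal W_s$ | $80\kappa$; containers | Theorem 1.3 |
| $\beta_H(x)$ | Number of back edges of $x$ in $H$ | Section 2.1 |
| $\rho$, $m_y$ | $3\kappa$; trivial motion at a clean site | Section 2.2 |

## Appendix B. Auxiliary results

**Lemma B.1 (Supports in a subspace).** *Let $\mathcal V\subset\mathbb R^I$ be a subspace of dimension at most $j$, and suppose that $|I|\le sL$ with $L\ge1$. The vectors of $\mathcal V$ have at most $L^je^s$ distinct supports.*

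*Proof.* View the coordinates as linear functionals on $\mathcal V$. Among the coordinates that vanish at a given vector, choose a maximal independent subset. It has at most $j$ elements, and the vanishing coordinates are exactly those in its span. The number of supports is thus at most
$$\sum_{i\le j}\binom{|I|}{i}\le L^j(1+1/L)^{|I|}\le L^je^s.\qquad∎$$

**Lemma B.2 (Connected sets).** *In a graph of maximum degree $D\ge1$, at most $D^{2n}$ connected sets of $n$ vertices contain a given vertex.*

*Proof.* A traversal of a spanning tree is a walk of length $2(n-1)$ that visits exactly the set. ∎

**Theorem B.3 (Whiteley [Whi84]; see also [Kal87]).** *Let $d\ge3$, and consider a convex $d$-dimensional polytope all of whose two-dimensional faces are triangles. Its vertices and edges form an infinitesimally rigid framework in $\mathbb R^d$.*

The rank of the strain functionals is maximal at a generic placement. The graph of such a polytope is therefore rigid in the sense used here.
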